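# Sampling Lower Bounds for Circuits with Symmetric Gates

Claude

*Autonomous unpublished manuscript*

## Abstract

A circuit with $n$ outputs samples a distribution over $\{0,1\}^n$ when it is run on a uniformly random seed. We prove superpolynomial sampling lower bounds for circuits with arbitrary symmetric gates, such as majority and $\mathrm{MOD}_6$, and with threshold gates of arbitrary weights.

The hard distribution consists of a random polynomial $g$ of small degree, a random Reed–Solomon codeword $f$, and the word $g\circ f$. Its total variation distance from each of the following samplers is at least $1-2^{-n^{1/7}}$, for every seed length.

- Each output bit is any function of $n^{\Omega(1)}$ symmetric or threshold gates of fan-in $2^{n^{\Omega(1)}}$, whose inputs depend on at most $(\log n)/30$ seed bits each.
- Each output bit is any function of $n^{\Omega(1)}$ such gates, whose inputs are computed by an $\mathbf{AC}^0$ circuit of size $n^{(\log n)/500}$.

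These are sampling counterparts of the lower bounds of Håstad and Goldmann and of Razborov and Wigderson. For our distribution, the bottom fan-in $\Theta(\log n)$ and the size $n^{\Theta(\log n)}$ are both optimal.

The proof finds a small combinatorial box of seeds on which $g$ stays fixed while $f$ varies. It then reconstructs $g$ from the behavior of a few output bits on this box.

## 1 Introduction

### 1.1 Background and previous work

A sampling lower bound says that no circuit in a given class turns uniform bits into a distribution close to a given target. Viola [Vio12] made such bounds a subject of study in their own right. They do not follow from lower bounds for computing, because a sampler may parametrize the target in any way it likes. For example, inner product is hard for $\mathbf{AC}^0$, and yet $\mathbf{AC}^0$ can sample its input-output pairs [IN96].

For $\mathbf{AC}^0$ samplers, strong lower bounds are known. Lovett and Viola [LV12] and Beck, Impagliazzo, and Lovett [BIL12] showed that these circuits cannot sample good codes, and Viola [Vio14, Vio20] found hard input-output pairs. Codes stop being hard once a parity gate is allowed at each output, since every binary linear code can then be sampled exactly.

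The closest previous work concerns samplers whose output bits are low-degree polynomials over $\mathbb F_2$, that is, parities of small ANDs. Chattopadhyay, Goodman, and Gurumukhani [CGG24] constructed extractors for these sources, and Chandrasekaran, Goodman, and Zuckerman [CGZ26] reached polylogarithmic entropy in degree two. Byramji, Kane, Morris, and Ostuni [BKMO26] gave an explicit distribution at distance $1-o(1)$ from them, and Zhong [Zho26] proved exponential bounds for constant degree.

For computing, one can replace the parity gate by an arbitrary symmetric gate. Håstad and Goldmann [HG91], building on Babai, Nisan, and Szegedy [BNS92], proved exponential lower bounds for a symmetric gate over ANDs of fan-in $c\log n$. Razborov and Wigderson [RW93] obtained the bound $n^{\Omega(\log n)}$ with no restriction on the ANDs. This was later extended to symmetric gates over $\mathbf{AC}^0$ [HM04, Vio07].

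Do these lower bounds hold for sampling? We know of no earlier explicit distribution at constant distance from such samplers, even when each output is a single $\mathrm{MOD}_6$ gate over ANDs of fan-in two.

### 1.2 This work

We answer the question affirmatively, with exponentially small overlap between the sampler and the target. Our bounds on bottom fan-in and on size have the same form as those for computing. Extending them to all quasipolynomial sizes, for any target that can be sampled exactly in polynomial time, would show that $\mathbf P\not\subseteq\mathbf{ACC}^0$ [BT94].

The main idea is to make a random *key* part of the target. A symmetric gate may contain a lookup table much longer than $n$, so it is useless to count all samplers. However, the lookup tables are fixed before the key is drawn. We show that on a small box of seeds, each output bit of a fixed sampler has too few possible behaviors to accommodate most keys.

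The tools are classical. We count subfunctions in the spirit of Nečiporuk [Nec66], and we find boxes in dense sets as in [Erd64, BNS92]. The combination of codes and hypercontractivity comes from [LV12], and the use of restrictions to reach logarithmic fan-in comes from [RW93]. Hash functions of bounded independence were used against polynomial sources in [CGG24], where a good hash function is found by search. Here the sampler itself has to output the hash function.

### 1.3 Organization of the paper

Section 2 states the results and outlines the proof, and Section 3 collects the tools. Section 4 finds the box, and Section 5 derives a general lower bound from it. Section 6 counts the behaviors of modular and threshold gates on a box. Sections 7 and 8 prove the circuit lower bounds, and Section 9 gives matching upper bounds.

## 2 Our results

All statements hold for sufficiently large $n$. We have not optimized the constants.

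### 2.1 The target and the samplers

For an integer $b$, put
$$L=2^b,\qquad K=L^4,\qquad q=L^6 .$$
Given $n$, we take the largest $b$ with $(L+2q)\log q\le n$, so that $L^6\le n\le L^7$. Elements of $\mathbb F_q$ are written as $\log q$ bits in a fixed basis over $\mathbb F_2$.

**Definition 1 (The composition distribution).** Choose independent uniformly random polynomials $g,f\in\mathbb F_q[z]$ with $\deg g<L$ and $\deg f<K$. The distribution $\mathcal D_n$ outputs
$$\Big(\text{the } L \text{ coefficients of } g,\quad \big(f(a)\big)_{a\in\mathbb F_q},\quad \big(g(f(a))\big)_{a\in\mathbb F_q}\Big),$$
padded with zeros to length $n$. We call $g$ the *key*.

This distribution can be sampled exactly in time $\mathrm{poly}(n)$.

We use two kinds of gates on Boolean inputs $z_1,z_2,\dots$.

- A *modular gate* of modulus $M$ computes $\varphi(\sum_i c_iz_i \bmod M)$, for arbitrary $c_i\in\mathbb Z_M$ and $\varphi\colon\mathbb Z_M\to\{0,1\}$.
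- A *threshold gate* tests whether $\sum_i c_iz_i\ge\theta$, for arbitrary real $c_i$ and $\theta$.

Every symmetric gate of fan-in less than $M$ is a modular gate of modulus $M$.

**Definition 2 (Counting samplers).** Let $\mathcal F$ be a family of Boolean functions on $\{0,1\}^m$. A map $P\colon\{0,1\}^m\to\{0,1\}^n$ is a *counting sampler over $\mathcal F$* if each output bit has the form $\Gamma(G_1,\dots,G_w)$, where

- $w\le n^{1/100}$, and $\Gamma$ is an arbitrary Boolean function;
- each $G_j$ is a threshold gate, or a modular gate of modulus at most $2^{n^{1/100}}$;
- the inputs of $G_j$ are any number of functions from $\mathcal F$, together with $G_1,\dots,G_{j-1}$.

Each output bit has its own gates, and different gates may have different moduli. There is no bound on $m$. We also write $P$ for the distribution of $P(X)$ with $X$ uniform.

### 2.2 Lower bounds against small bottom fan-in

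**Theorem 1 (Proved in Section 7).** *Let $P$ be a counting sampler over decision trees of depth at most $(\log n)/30$. Then*
$$\|P-\mathcal D_n\|_{\mathrm{TV}}\ge 1-2^{-n^{1/7}}.$$

The theorem covers exponential-size symmetric gates over ANDs of logarithmic fan-in. It also covers polynomials of logarithmic degree modulo any fixed integer, polynomial threshold functions of that degree, and combinations of all these.

### 2.3 Lower bounds against $\mathbf{AC}^0$ with symmetric gates

**Theorem 2 (Proved in Section 8).** *Fix $D$. Let $\mathcal F$ consist of the inputs and gates of an $\mathbf{AC}^0$ circuit of depth $D$ and size at most $n^{(\log n)/500}$. Every counting sampler $P$ over $\mathcal F$ satisfies*
$$\|P-\mathcal D_n\|_{\mathrm{TV}}\ge 1-2^{-n^{1/7}}.$$

The special gates may also appear in the interior of the circuit.

**Theorem 3 (Proved in Section 8).** *Fix $D$. Let $P$ be computed by a circuit of depth $D$ and size at most $n^{(\log n)/1000}$, made of AND, OR and NOT gates and of special gates that are symmetric or threshold. Suppose that the subcircuit of each output contains at most $(\log n)/200$ special gates. Then $\|P-\mathcal D_n\|_{\mathrm{TV}}\ge 1-2^{-n^{1/7}}$.*

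Proposition 9.1 shows that three of these parameters are optimal for $\mathcal D_n$ up to constant factors: the tree depth in Theorem 1, the exponent of the size in Theorem 2, and the number of special gates in Theorem 3.

### 2.4 The trace theorem

A *box* is a map $\beta\colon\{0,1\}^b\to\{0,1\}^m$ in which each coordinate of $\beta(\omega)$ is a constant, a variable $\omega_j$, or a negated variable. The $L$ points $\beta(\omega)$ are its *corners*. The *trace* of a function $h$ on $\beta$ is $h\circ\beta$. A Boolean function can have as many as $2^L$ different traces.

**Theorem 4 (Trace theorem; general version in Theorem 5.1).** *If every output bit of $P$ has at most $2^{L/4}$ traces, then $\|P-\mathcal D_n\|_{\mathrm{TV}}\ge 1-2^{-n^{1/7}}$.*

To see why, suppose that $P$ samples $\mathcal D_n$ exactly, and fix a key $g$. The key is much shorter than $f$, so the seeds that produce $g$ form a dense set compared with those that produce any one $f$. This set therefore contains a box whose corners produce $L$ distinct polynomials $f_\omega$.

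At some point $a$, the values $f_\omega(a)$ are all distinct. The $2\log q$ output bits that hold $f(a)$ and $g(f(a))$ now display $L$ points on the graph of $g$, so their traces determine $g$. But these bits have at most $q^{L/2}$ joint traces, there are $q$ choices of $a$, and there are $q^L$ keys.

For Theorem 1, the sum entering a gate is a low-degree polynomial on the box, and it has far fewer than $L$ coefficients. For Theorem 2 this is true only on some boxes, and a switching lemma shows that there are enough of them.

### 2.5 Open problems

- The bounds of [HG91, RW93] also tolerate a majority gate of large fan-in on top, whereas we allow only $n^{1/100}$ gates per output. Is there an explicit distribution that depth-two majority circuits of polynomial size cannot sample?
- Find an explicit Boolean function whose input-output pairs are hard for counting samplers, or an extractor for them.
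- Handle polynomially many symmetric gates per output at arbitrary positions. By Proposition 9.1, this requires a different target.

## 3 Preliminaries

### 3.1 Basic definitions and notation

Logarithms are in base two, and $\mu$ is the uniform measure on $\{0,1\}^m$. The total variation distance is $\|\mathcal A-\mathcal B\|_{\mathrm{TV}}=\max_T\big(\mathcal A(T)-\mathcal B(T)\big)$. The size of a circuit counts its gates and wires.

We identify a restriction with the subcube that it defines. The random restriction $\mathcal R_p$ leaves each coordinate free with probability $p$ and otherwise fixes it to a uniform bit, independently across coordinates. A decision tree on the free coordinates partitions a subcube into smaller subcubes, one for each leaf. We assume that no path queries a coordinate twice.

### 3.2 Boxes in dense sets

**Lemma 3.1 ([Erd64, BNS92]).** *Let $A\subseteq\Omega_1\times\dots\times\Omega_b$ have density $\alpha$, where the $\Omega_j$ are finite and nonempty. Choose $x_j^0,x_j^1\in\Omega_j$ uniformly and independently for every $j$. With probability at least $\alpha^{2^b}$, all the points $(x_1^{\omega_1},\dots,x_b^{\omega_b})$ with $\omega\in\{0,1\}^b$ lie in $A$.*

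*Proof.* We use induction on $b$, the case $b=1$ being clear. For $z\in\Omega_b$, let $\alpha_z$ be the density of the section of $A$ at $z$. Let $I_z$ indicate that all $2^{b-1}$ points $(x_1^{\omega_1},\dots,x_{b-1}^{\omega_{b-1}},z)$ lie in $A$. By Jensen's inequality and the induction hypothesis, the probability in question is
$$\mathbf E\big[(\mathbf E_z I_z)^2\big]\ \ge\ \big(\mathbf E_z\mathbf E\, I_z\big)^2\ \ge\ \big(\mathbf E_z\,\alpha_z^{2^{b-1}}\big)^2\ \ge\ \alpha^{2^b}.\qquad\square$$

### 3.3 Noise and random restrictions

**Theorem 3.2 (Small-set expansion; see [O'D14, Chapter 9]).** *Let $X$ be uniform in $\{0,1\}^m$, and obtain $Y$ by resampling each coordinate of $X$ independently with probability $p$. For every $A\subseteq\{0,1\}^m$,*
$$\Pr[X\in A,\ Y\in A]\ \le\ \mu(A)^{2/(2-p)}\ \le\ \mu(A)^{1+p/2}.$$

We also need the multi-output switching lemma of Bene Watts, Kothari, Schaeffer, and Tal, which builds on work of Håstad [Hås14] and Rossman [Ros17]. We state a slightly weakened form, with every gate regarded as an output.

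**Theorem 3.3 (Multi-output switching lemma [BKST19]).** *For every $D$ there is a constant $C$ with the following property. Consider an $\mathbf{AC}^0$ circuit of depth $D$ and size at most $S$, where $S\ge2$. Let $d,t\ge1$ be integers, and let*
$$p\le S^{-1/d}(C\log S)^{-D}.$$
*With probability at least $1-S2^{-t}$ over $\rho\sim\mathcal R_p$, some decision tree of depth at most $Ct$ partitions $\rho$ into subcubes, on each of which every gate of the circuit is computed by a decision tree of depth at most $d$.*

The conclusion is preserved under further restriction, which is why an upper bound on $p$ suffices.

## 4 A box with distinct values

**Definition 4.1.** A family $\mathcal C$ of subcubes of $\{0,1\}^m$ is *typical* if, with probability at least $1-q^{-3L}$ over $\rho\sim\mathcal R_{b/L}$, some decision tree of depth at most $L^{5/2}$ partitions $\rho$ into members of $\mathcal C$. A *$\mathcal C$-box* is a box whose corners all lie in a single member of $\mathcal C$.

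The family of all subcubes is typical, and for this family every box is a $\mathcal C$-box.

**Lemma 4.2.** *Let $b$ be sufficiently large, let $\mathcal C$ be typical, and let $U$ be any function on $\{0,1\}^m$. Suppose that $A\subseteq\{0,1\}^m$ satisfies*
$$\mu(A)\ge q^{-2L}\qquad\text{and}\qquad \mu\big(U^{-1}(u)\big)\le q^{-K/2}\quad\text{for all }u\in U(A).$$
*Then there is a $\mathcal C$-box $\beta$ with all corners in $A$ such that $U\circ\beta$ is injective.*

*Proof.* We choose a random box. Give each coordinate $i\in[m]$ an independent label $\lambda(i)$, which equals each of $1,\dots,b$ with probability $1/L$ and equals $0$ otherwise. Let $X^0,X^1\in\{0,1\}^m$ be independent and uniform, and define
$$\beta(\omega)_i=\begin{cases}X^0_i&\text{if }\lambda(i)=0,\\ X_i^{\omega_j}&\text{if }\lambda(i)=j\ge1.\end{cases}$$
Let $E$ be the event that $\beta$ is a $\mathcal C$-box with all corners in $A$. Let $E'$ be the event that for some $\omega\ne\omega'$, both $\beta(\omega)$ and $\beta(\omega')$ lie in $A$ and have the same value of $U$. It suffices to show that $\Pr[E]>\Pr[E']$.

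**A lower bound on $\Pr[E]$.** Let $\rho$ fix the coordinates of label $0$ according to $X^0$, so that $\rho\sim\mathcal R_{b/L}$. Write $\alpha_\rho$ for the density of $A$ in $\rho$. Then $\mathbf E\,\alpha_\rho=\mu(A)$. Call $\rho$ *good* if it has a tree as in Definition 4.1, and fix one such tree for each good $\rho$.

Condition on $\lambda$ and on a good $\rho$. Consider a leaf $v$ at depth $h_v$, and let $\alpha_v$ be the density of $A$ in its subcube. With probability $4^{-h_v}$, both $X^0$ and $X^1$ agree with all the answers on the path to $v$. These events are disjoint for different leaves.

Given the event for $v$, the whole box lies in the subcube of $v$, which belongs to $\mathcal C$. Grouping the remaining free coordinates by label writes this subcube as a product of $b$ sets, and the box is then distributed as in Lemma 3.1. Therefore
$$\Pr[E\mid\lambda,\rho]\ \ge\ \sum_v4^{-h_v}\alpha_v^L\ \ge\ 2^{-L^{5/2}}\sum_v2^{-h_v}\alpha_v^L\ \ge\ 2^{-L^{5/2}}\alpha_\rho^L .$$
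The last step is Jensen's inequality, using $\sum_v2^{-h_v}=1$ and $\sum_v2^{-h_v}\alpha_v=\alpha_\rho$. Next,
$$\mathbf E\big[\alpha_\rho\mathbf 1_{\rho\text{ good}}\big]\ \ge\ q^{-2L}-q^{-3L}\ \ge\ q^{-3L}.$$
A second application of Jensen's inequality gives
$$\Pr[E]\ \ge\ 2^{-L^{5/2}}q^{-3L^2}.\tag{1}$$

**An upper bound on $\Pr[E']$.** Fix $\omega,\omega'$ at Hamming distance $j\ge1$. The point $\beta(\omega)$ is uniform, and $\beta(\omega')$ is obtained from it by resampling each coordinate independently with probability $j/L\ge1/L$. By Theorem 3.2, the probability that this pair witnesses $E'$ is at most
$$\sum_{u\in U(A)}\mu\big(U^{-1}(u)\big)^{1+1/(2L)}\ \le\ \big(q^{-K/2}\big)^{1/(2L)}\ =\ q^{-L^3/4}.$$
Summing over the pairs,
$$\Pr[E']\ \le\ L^2q^{-L^3/4}.\tag{2}$$
For large $L$, the bound (1) exceeds the bound (2). $\square$

## 5 The trace theorem

**Theorem 5.1.** *Let $P\colon\{0,1\}^m\to\{0,1\}^n$, and let $\mathcal C$ be a typical family of subcubes. Suppose that every output bit of $P$ has at most $2^{L/4}$ distinct traces on $\mathcal C$-boxes. Then*
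$$\|P-\mathcal D_n\|_{\mathrm{TV}}\ \ge\ 1-2^{-L}\ \ge\ 1-2^{-n^{1/7}}.$$

*Proof.* For $a\in\mathbb F_q$, let $U_a(x)$ and $V_a(x)$ be the field elements that $P(x)$ holds in the positions intended for $f(a)$ and $g(f(a))$. Put $U=(U_a)_{a\in\mathbb F_q}$. We construct an event $T$ that is likely under $\mathcal D_n$ and unlikely under $P$.

Call a key $g$ *exposed* if there are a point $a\in\mathbb F_q$ and a $\mathcal C$-box $\beta$ such that $U_a\circ\beta$ is injective and
$$V_a(\beta(\omega))=g\big(U_a(\beta(\omega))\big)\qquad\text{for all }\omega\in\{0,1\}^b.$$
In this situation the pair $(U_a\circ\beta,\ V_a\circ\beta)$ gives the values of $g$ at $L$ distinct points, so it determines $g$. For fixed $a$, this pair consists of the traces of $2\log q$ output bits. It therefore has at most $(2^{L/4})^{2\log q}=q^{L/2}$ possible values. Hence at most $q^{1+L/2}$ of the $q^L$ keys are exposed.

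Call a polynomial $f$ of degree less than $K$ *heavy* if
$$\Pr_X\big[U(X)=(f(a))_{a\in\mathbb F_q}\big]>q^{-K/2}.$$
Distinct polynomials have distinct tables because $K\le q$. So at most $q^{K/2}$ of the $q^K$ polynomials are heavy.

Let $T$ be the set of strings in the support of $\mathcal D_n$ for which $g$ is not exposed and $f$ is not heavy. Then
$$\mathcal D_n(T)\ \ge\ 1-q^{1-L/2}-q^{-K/2}.\tag{3}$$

For a key $g$, let $A_g$ be the set of seeds $x$ such that $P(x)$ lies in $T$ and has key $g$. We claim that $\mu(A_g)<q^{-2L}$ for every $g$.

Suppose not. Every value of $U$ on $A_g$ is the table of a polynomial that is not heavy, so Lemma 4.2 applies. It gives a $\mathcal C$-box $\beta$ with corners in $A_g$, such that the tables $U(\beta(\omega))$ belong to $L$ distinct polynomials $f_\omega$ of degree less than $K$.

Any two of these polynomials agree on fewer than $K$ points, and $\binom L2K<q$. Thus there is a point $a$ at which the values $U_a(\beta(\omega))=f_\omega(a)$ are pairwise distinct. All corners lie in $A_g$, so $V_a(\beta(\omega))=g(f_\omega(a))$ for every $\omega$. This means that $g$ is exposed. But then $A_g$ is empty by the definition of $T$, a contradiction.

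Summing over the keys gives $\Pr[P(X)\in T]\le q^{-L}$. Together with (3),
$$\|P-\mathcal D_n\|_{\mathrm{TV}}\ \ge\ 1-q^{1-L/2}-q^{-K/2}-q^{-L}\ \ge\ 1-2^{-L}.$$
Finally, $L\ge n^{1/7}$. $\square$

## 6 Traces of modular and threshold gates

From now on, put $d=\lfloor b/4\rfloor$. The number of multilinear monomials of degree at most $d$ in $b$ variables is
$$R=\sum_{i\le d}\binom bi\ \le\ 2^{H(1/4)b}\ \le\ L^{0.82},$$
where $H$ is the binary entropy function. The following bound for threshold gates is standard.

**Lemma 6.1.** *Fix $v\colon\{0,1\}^b\to\mathbb R$. As $p$ ranges over the real polynomials of degree at most $d$, there are at most $(L+1)^R$ distinct sets $\{\omega: p(\omega)+v(\omega)\ge0\}$.*

*Proof.* By the Sauer–Shelah lemma [Sau72], it suffices to show that no set $Z$ of $R+1$ points is shattered. By counting dimensions, there is a nonzero $\gamma\in\mathbb R^Z$ with $\sum_{\omega\in Z}\gamma_\omega p(\omega)=0$ for all $p$. Hence
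$$\kappa=\sum_{\omega\in Z}\gamma_\omega\big(p(\omega)+v(\omega)\big)$$
does not depend on $p$. After possibly negating $\gamma$, either $\kappa>0$, or $\kappa=0$ and $\gamma$ has a positive entry.

Suppose that on $Z$, the function $p+v$ is negative exactly where $\gamma$ is positive. Then $\kappa\le0$, with strict inequality if $\gamma$ has a positive entry. This is impossible, so $Z$ is not shattered. $\square$

**Lemma 6.2.** *Let $P$ be a counting sampler over $\mathcal F$. Let $\mathcal C$ be a family of subcubes, on each of which every function in $\mathcal F$ is computed by a decision tree of depth at most $d$. Then every output bit of $P$ has at most $2^{L/4}$ traces on $\mathcal C$-boxes.*

*Proof.* Let $\beta$ be a $\mathcal C$-box. The trace on $\beta$ of any function in $\mathcal F$ is a decision tree of depth at most $d$ in the variables $\omega$. It is therefore a multilinear polynomial of degree at most $d$ with integer coefficients.

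Fix an output bit $\Gamma(G_1,\dots,G_w)$. Its weights, moduli, thresholds and lookup tables do not depend on $\beta$. We count the possible traces of $G_j$ given the traces of $G_1,\dots,G_{j-1}$. On the box, the weighted sum entering $G_j$ has the form $p(\omega)+v(\omega)$. Here $v$ is the contribution of the earlier gates, which is already determined, and $p$ has degree at most $d$.

If $G_j$ is modular with modulus $M$, its trace is determined by the $R$ coefficients of $p$ in $\mathbb Z_M$. This leaves at most $M^R$ possibilities. If $G_j$ is a threshold gate, Lemma 6.1 applied to $v-\theta$ leaves at most $(L+1)^R$ possibilities.

Since $n^{1/100}\le L^{0.07}$, each of $w$, $\log M$ and $\log(L+1)$ is at most $L^{0.07}$. The traces of the gates determine the trace of the output. So the logarithm of the number of output traces is at most
$$L^{0.07}\cdot L^{0.82}\cdot L^{0.07}=L^{0.96}\le L/4.\qquad\square$$

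## 7 Lower bound against small bottom fan-in

*Proof of Theorem 1.* We have $(\log n)/30\le 7b/30\le b/4$, so every function in $\mathcal F$ is a decision tree of depth at most $d$. Let $\mathcal C$ be the family of all subcubes, which is typical. By Lemma 6.2, the hypothesis of Theorem 5.1 holds, and the result follows. $\square$

## 8 Lower bounds against $\mathbf{AC}^0$ with symmetric gates

*Proof of Theorem 2.* Let $\mathcal C$ consist of the subcubes on which every gate of the $\mathbf{AC}^0$ circuit is computed by a decision tree of depth at most $d$. The seed bits themselves have depth $1\le d$. By Lemma 6.2 and Theorem 5.1, it suffices to show that $\mathcal C$ is typical.

Put $S=n^{(\log n)/500}$. Then $\log S\le(7b)^2/500\le b^2/10$. Since $d\ge b/5$, we get $S^{1/d}\le\sqrt L$. With $C$ as in Theorem 3.3, for large $b$ we have
$$S^{-1/d}(C\log S)^{-D}\ \ge\ L^{-1/2}(Cb^2)^{-D}\ \ge\ b/L .$$
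We may therefore apply Theorem 3.3 with $p=b/L$ and $t=L^2$. The resulting tree has depth at most $CL^2\le L^{5/2}$, and the failure probability is at most
$$S2^{-L^2}\ \le\ 2^{b^2/10-L^2}\ \le\ 2^{-18bL}\ =\ q^{-3L}.$$
Thus $\mathcal C$ is typical. $\square$

*Proof of Theorem 3.* We rewrite $P$ as a counting sampler. Fix an output $i$, and let $G_1,\dots,G_k$ be the special gates of its subcircuit in topological order. For $z\in\{0,1\}^k$, replace each $G_j$ by the constant $z_j$. This gives an $\mathbf{AC}^0$ circuit $C_{i,z}$ of depth at most $D$. Let $G_{j,z}$ be the gate $G_j$ applied to the values that its input wires take in $C_{i,z}$.

On any seed, exactly one $z$ satisfies $G_{j,z}=z_j$ for all $j$. Indeed, the true values of the special gates satisfy these equations, and by induction on $j$ every solution equals the true values. For this $z$, the output of $C_{i,z}$ is the $i$th output of $P$.

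Hence the $i$th output is a function of the gates $G_{j,z}$ and of the outputs of the circuits $C_{i,z}$, which we regard as gates of fan-in one. The number of these gates is $(k+1)2^k\le n^{1/100}$. The symmetric ones among them are modular gates of modulus at most $n^{(\log n)/1000}+1\le2^{n^{1/100}}$.

Taken together over all $i$ and $z$, the circuits $C_{i,z}$ have size at most $n^2\cdot n^{(\log n)/1000}\le n^{(\log n)/500}$. Theorem 2 now applies. $\square$

## 9 Matching upper bounds

**Proposition 9.1.** *The distribution $\mathcal D_n$ is sampled exactly by*

1. *a circuit of size $n^{O(\log n)}$ in which each output is a parity of ANDs of fan-in at most $(\log n)/6+1$;*
2. *a constant-depth circuit of polynomial size with AND, OR, NOT and parity gates, which has at most $\log n+1$ parity gates in the subcircuit of each output.*

*Proof.* Let the seed consist of the coefficients of $g$ and $f$, which take at most $n$ bits. The bits of the key and of each $f(a)$ are linear functions of the seed. It remains to compute $g(f(a))$.

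For the first item, let $J(j)\subseteq\{0,\dots,b-1\}$ be the set of positions of the ones in the binary expansion of $j$. Then
$$g(f(a))=\sum_{j<L}g_j\prod_{i\in J(j)}f(a)^{2^i}.$$
Squaring in $\mathbb F_q$ is linear over $\mathbb F_2$, and multiplication is bilinear. So each output bit has degree at most $b+1\le(\log n)/6+1$ over $\mathbb F_2$, and it has $n^{O(\log n)}$ monomials.

For the second item, first compute $u=f(a)$ with $\log q\le\log n$ parity gates. For fixed $u$, each bit of $g(u)$ is a linear function of the key bits $\sigma_1,\sigma_2,\dots$. It can thus be written as $\bigoplus_e\big(\sigma_e\wedge c_e(u)\big)$. Each $c_e$ is a Boolean function of $\log q$ bits, so it has a DNF of polynomial size. One more parity gate finishes the computation. $\square$
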